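\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\alg}{\mathrm{ALG}}

\title{Fractionally Subadditive Maximization\\
under an Incremental Knapsack Constraint:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to order a weighted ground set so that, for every capacity, the
longest prefix that fits is close to optimal for a fractionally subadditive
objective with singleton values in $[1,M]$. Disser, Klimm, Lutz, and Weckbecker
proved that the best competitive ratio for this problem lies between
$\max\{\varphi+1,M\}$ and $\max\{3.293\sqrt{M},2M\}$, where $\varphi$ is the
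golden ratio. We give short, self-contained proofs of both bounds. Our upper
bound uses no linear programming duality and yields the stronger guarantee
$\max\{M+2,2M\}$. Our lower bound consists of a counting argument and one
induction. In addition, we show that changing a single phase of our algorithm
determines the competitive ratio to be exactly~$M$ for all $M\geq5$.
\end{abstract}

\section{Introduction}

A project that is financed from a growing budget has to be built piece by piece,
and it should be useful long before it is finished. Incremental maximization
measures how much is lost by committing to one order of construction for all
budgets.

Formally, an instance consists of a finite, non-empty ground set~$E$, weights
$w\colon E\to\R_{\geq0}$, and an objective $f\colon2^E\to\R_{\geq0}$. We call
$w(S):=\sum_{e\in S}w(e)$ the \emph{weight} and $f(S)$ the \emph{value} of a
set~$S$. The optimum for capacity $C\geq0$ is
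\[
f^*(C):=\max\{f(S)\mid S\subseteq E,\ w(S)\leq C\}.
\]
An \emph{incremental solution} is an ordering~$\pi$ of~$E$. We identify its
prefixes with their sets of elements and write $\pi(C)$ for the longest prefix of
weight at most~$C$. For $\rho\geq1$, the solution is \emph{$\rho$-competitive} if
$f^*(C)\leq\rho f(\pi(C))$ for all $C\geq0$. We work in the setting of Disser,
Klimm, Lutz, and Weckbecker~\cite{DKLW}, which has a parameter $M\geq1$.

\begin{assumption}\label{ass}
The objective $f$ is monotone. It is \emph{$M$-bounded}, meaning that
$1\leq f(\{e\})\leq M$ for all $e\in E$. It is \emph{fractionally subadditive},
meaning that $f(A)\leq\sum_i\alpha_if(B_i)$ whenever the sets
$A,B_1,\dots,B_k\subseteq E$ and the coefficients $\alpha_1,\dots,\alpha_k\geq0$
satisfy $\sum_{i:e\in B_i}\alpha_i\geq1$ for all $e\in A$.
\end{assumption}

In particular, $f(\emptyset)=0$ and $f(A\cup B)\leq f(A)+f(B)$, so adding one
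element to a set raises its value by at most~$M$.

\subsection{Our results}

Let $\rho^*(M)$ be the infimum of all $\rho$ such that every instance satisfying
Assumption~\ref{ass} has a $\rho$-competitive solution. As in~\cite{DKLW}, the
time needed to find this solution plays no role. Let
$\varphi=\frac12(1+\sqrt5)$, so that $1+1/\varphi=\varphi$. We give a new proof of
the main theorem of~\cite{DKLW}.

\begin{theorem}[Disser et al.~\cite{DKLW}]\label{thm:main}
For all $M\geq1$,
\[
\max\{\varphi+1,M\}\leq\rho^*(M)\leq\max\{3.293\sqrt M,2M\}.
\]
\end{theorem}

In Section~\ref{sec:ub}, we prove the upper bound in the stronger form
$\rho^*(M)\leq\max\{M+2,2M\}$. The algorithm of~\cite{DKLW} scales both capacities
and values, orders elements by dual variables of a linear program, and balances
its cases with a root of a polynomial of degree seven. We scale only values, and
always add a set of maximum density among those above the current threshold. One
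density then bounds the optimum from above and converts all weight spent so far
into value. Consequently, we need no estimate on how fast the capacities of the
phases grow.

In Section~\ref{sec:lb}, we prove the lower bound on the instances
of~\cite{DKLW}. The original proof of the bound $\varphi+1$ brings solutions into
a normal form by exchange arguments, characterizes the competitive ones,
establishes an identity for the numbers $\lfloor\rho a_i\rfloor$ associated with
such a solution, and ends with an asymptotic estimate. We count elements in an
arbitrary solution and maintain a linear inequality that involves neither~$\rho$
nor rounding.

Section~\ref{sec:large} is not needed for Theorem~\ref{thm:main}. There we apply
our method to close the gap between $M$ and $2M$, showing that $\rho^*(M)=M$ for
all $M\geq5$.

\subsection{Related Work}

The upper bound of Theorem~\ref{thm:main} first appeared in a conference paper by
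Disser, Klimm, and Weckbecker~\cite{DKW}, together with a lower bound of
$\max\{2.449,M\}$. The journal version~\cite{DKLW} raised the constant to
$\varphi+1$. We are not aware of later improvements or simplifications. We take
from these papers the use of value thresholds, the start with a lightest element,
and both lower bound instances. The idea that a solution without spare capacity
cannot move on to a much larger set is also from~\cite{DKLW}.

Bernstein et al.~\cite{BDGH} studied the case of unit weights. For accountable
objectives, they obtained a ratio of $\varphi+1$ by concatenating optimum
solutions of geometrically growing sizes. Our Lemma~\ref{lem:order} is a weighted
version of their ordering of a single solution, and our invariant in
Section~\ref{sec:lb} reverses an inequality from their upper bound. Disser et
al.~\cite{DKSW} proved a lower bound of $2.246$ in that setting.

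Choosing phases by density is also known for unit weights. Disser and
Weckbecker~\cite{DW} pick a densest optimum solution beyond a cardinality
threshold, which gives a ratio of $2+\sqrt2$ for subadditive objectives.
Bienkowski et al.~\cite{BBB} maximize a marginal density and reach $1.373$ for
submodular objectives. Their analysis, like ours, uses that the chosen densities
are non-increasing and give linear upper bounds on the optimum. Our algorithm
combines the density rule of~\cite{DW} with the value thresholds of~\cite{DKLW}.

\section{Upper bound}\label{sec:ub}

Fix an instance that satisfies Assumption~\ref{ass}. We may assume that all
weights are positive. Indeed, raise every weight by $\varepsilon>0$, where
$|E|\varepsilon$ is smaller than every positive difference of two set weights. It
suffices to check competitiveness at capacities~$C$ that are the weight of some
set. For these, a set fits into~$C$ before the change if and only if it fits into
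$C+|E|\varepsilon$ afterwards.

The \emph{density} of a non-empty set $S$ is $d(S):=f(S)/w(S)$. Every set can be
assembled without ever falling below its final density.

\begin{lemma}\label{lem:order}
Every non-empty set $S\subseteq E$ has an ordering in which each prefix~$P$
satisfies $f(P)\geq d(S)\,w(P)$.
\end{lemma}

\begin{proof}
This is clear for $|S|=1$. Otherwise, the sets $S\setminus\{e\}$ with $e\in S$
cover each element of~$S$ exactly $|S|-1$ times, so fractional subadditivity gives
\[
\sum_{e\in S}f(S\setminus\{e\})\geq(|S|-1)f(S)
=d(S)\sum_{e\in S}w(S\setminus\{e\}).
\]
Hence $d(S\setminus\{e\})\geq d(S)$ for some $e\in S$. Put $e$ last and order
$S\setminus\{e\}$ by induction.
\end{proof}

Our algorithm has a parameter $\rho\geq3$. It selects sets $S_0,S_1,\dots,S_N$,
whose values we denote by $v_i:=f(S_i)$.
\begin{itemize}
\item In phase $0$, let $S_0:=\{e_0\}$ for an element $e_0$ of minimum weight.
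\item In phase $i\geq1$, let $S_i$ be a set of maximum density among all subsets
of~$E$ of value greater than $\rho v_{i-1}$. If there is no such set, stop with
$N:=i-1$.
\end{itemize}
The algorithm stops because $v_0\geq1$ and the values grow geometrically. It then
writes $S_0,\dots,S_N$ one after the other into a list, each ordered as in
Lemma~\ref{lem:order}. The solution~$\pi$ is obtained by keeping the first
occurrence of every element and appending the missing elements arbitrarily. If an
initial segment of the list has weight at most~$C$, counted with repetitions, then
all its elements belong to~$\pi(C)$.

Let $d_i:=d(S_i)$. The family of candidates shrinks from phase to phase, so
$d_1\geq d_2\geq\dots\geq d_N$. Moreover, since $v_j\geq2v_{j-1}$, induction
on~$i$ shows that
\begin{equation}\label{eq:geometric}
v_1+\sum_{j=1}^{i}v_j\leq2v_i\qquad\text{for all }1\leq i\leq N.
\end{equation}

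\begin{theorem}\label{thm:ub}
For $\rho=\max\{M+2,2M\}$, the solution $\pi$ is $\rho$-competitive.
\end{theorem}

\begin{proof}
Fix a capacity $C$ and let $\alg:=f(\pi(C))$. If $C<w(e_0)$, then $f^*(C)=0$. If
the whole list fits into~$C$, then $f^*(C)\leq\rho v_N\leq\rho\,\alg$ by the
stopping rule. Otherwise, let $e$ be the first entry at which the weight of the
list exceeds~$C$. This entry belongs to some phase $i\geq1$. Let $P$ be the prefix
of~$S_i$ that precedes~$e$. Then
\[
C<\sum_{j=0}^{i-1}w(S_j)+w(P\cup\{e\})
\qquad\text{and}\qquad
\alg\geq\max\{v_{i-1},f(P)\}\geq1.
\]
We are done if $f^*(C)\leq\rho v_{i-1}$. If not, an optimum solution for
capacity~$C$ was a candidate in phase~$i$, and hence $f^*(C)\leq d_iC$.

We multiply the bound on~$C$ by~$d_i$ and estimate each term. Let $x$ be the first
element of~$S_i$. By Lemma~\ref{lem:order}, we have
$d_iw(e_0)\leq d_iw(x)\leq f(\{x\})$ and
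$d_iw(P\cup\{e\})\leq f(P\cup\{e\})\leq f(P)+M$. For $1\leq j<i$, we have
$d_iw(S_j)\leq d_jw(S_j)=v_j$. Therefore,
\begin{equation}\label{eq:key}
f^*(C)\leq f(\{x\})+\sum_{j=1}^{i-1}v_j+f(P)+M.
\end{equation}

\emph{Case 1: $i=1$.} The sum in~\eqref{eq:key} is empty. If $P=\emptyset$, we
obtain $f^*(C)\leq2M\leq\rho\,\alg$. Otherwise $x\in P$, and we obtain
$f^*(C)\leq2f(P)+M\leq(M+2)\,\alg\leq\rho\,\alg$.

\emph{Case 2: $i\geq2$.} Here $f(\{x\})+M\leq2M\leq\rho<v_1$. Thus,
\eqref{eq:geometric} and~\eqref{eq:key} give
$f^*(C)\leq2v_{i-1}+f(P)\leq3\,\alg\leq\rho\,\alg$.
\end{proof}

For $M\geq2$, we have $M+2\leq2M$. For $1\leq M\leq2$, we have $M+2\leq3\sqrt M$,
because $(\sqrt M-1)(\sqrt M-2)\leq0$. This yields the upper bound of
Theorem~\ref{thm:main} with a smaller constant.

\begin{corollary}\label{cor:ub}
For all $M\geq1$, we have $\rho^*(M)\leq\max\{3\sqrt M,2M\}$.
\end{corollary}

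\section{Lower bound}\label{sec:lb}

Both instances in this section are due to Disser et al.~\cite{DKLW}. For
completeness, we begin with their argument for the first one.

\begin{theorem}\label{thm:lbM}
For all $M\geq1$, we have $\rho^*(M)\geq M$.
\end{theorem}

\begin{proof}
Take an additive objective on two elements, one of weight~$1$ and value~$1$, the
other of weight~$2$ and value~$M$. Capacity~$1$ forces a competitive solution to
start with the lighter element. At capacity~$2$, its value is then still~$1$,
whereas $f^*(2)=M$.
\end{proof}

For the second instance, fix an integer $m\geq1$ and let $n:=3^m$ and $b:=(n+2)!$.
The ground set is the disjoint union of \emph{groups} $E_1,\dots,E_n$, where $E_k$
consists of $k$ elements of weight $b+k!$ each. The objective is
\[
f(S):=\max_{1\leq k\leq n}|S\cap E_k|.
\]
It is monotone, and $M$-bounded for every $M\geq1$. It is fractionally
subadditive since, in the notation of Assumption~\ref{ass},
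$|A\cap E_k|\leq\sum_i\alpha_i|B_i\cap E_k|\leq\sum_i\alpha_if(B_i)$ for all~$k$.
We only use the capacities $C_k:=w(E_k)=kb+k\cdot k!$ with $1\leq k\leq n$, for
which $f^*(C_k)\geq k$.

\begin{proposition}\label{prop:weights}
If $w(S)\leq C_k$ and $|S|\geq k$, then $|S|=k$ and
$S\subseteq E_1\cup\dots\cup E_k$.
\end{proposition}

\begin{proof}
If either conclusion fails, then $w(S)\geq kb+(k+1)!>C_k$.
\end{proof}

Let $\pi$ be any ordering of the ground set. For $1\leq r\leq n$, we say that a
group \emph{holds record~$r$} if it is the first group to have $r$ of its elements
appear in~$\pi$. Set $a_0:=0$. As long as $a_i<n$, let $G_{i+1}$ be the group that
holds record $a_i+1$, and let $a_{i+1}$ be the largest record held by this group.
Then $a_i<a_{i+1}\leq|G_{i+1}|$. The groups $G_1,G_2,\dots$ are distinct, because
their largest records are. Finally, let
\[
y_i:=1+a_1+\dots+a_i\qquad\text{and}\qquad k_i:=y_i+a_i.
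\]

\begin{lemma}\label{lem:count}
Every prefix of $\pi$ of value greater than $a_i$ intersects $G_{i+1}$ and has at
least $k_i$ elements.
\end{lemma}

\begin{proof}
All records up to $a_i+1$ are set within this prefix. It thus contains at least
$a_j$ elements of~$G_j$ for each $1\leq j\leq i$, and at least $a_i+1$ elements
of~$G_{i+1}$.
\end{proof}

\begin{theorem}\label{thm:lbphi}
For all $M\geq1$, we have $\rho^*(M)\geq\varphi+1$.
\end{theorem}

\begin{proof}
Suppose that $\pi$ is $\rho$-competitive for some $\rho\leq\varphi+1$. We show by
induction on $i=0,\dots,m$ that $a_i$ is defined and that
\begin{equation}\label{eq:invariant}
y_i>\varphi a_i\qquad\text{and}\qquad k_i\leq3^i.
\end{equation}
For $i=0$, we have $a_0=0$ and $y_0=k_0=1$. Assume~\eqref{eq:invariant} for some
$i<m$. Then $a_i<k_i\leq n$, so $a_{i+1}$ and $C_{k_i}$ are defined. Since
$f^*(C_{k_i})\geq k_i>(\varphi+1)a_i\geq\rho a_i$, the prefix $\pi(C_{k_i})$ has
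value greater than~$a_i$. By Lemma~\ref{lem:count} and
Proposition~\ref{prop:weights}, the group $G_{i+1}$ is one of
$E_1,\dots,E_{k_i}$. Hence
\[
a_{i+1}\leq k_i=y_i+a_i<(1+1/\varphi)\,y_i=\varphi y_i.
\]
This gives $y_{i+1}=y_i+a_{i+1}>(1/\varphi+1)\,a_{i+1}=\varphi a_{i+1}$ and
$k_{i+1}=y_i+2a_{i+1}\leq3k_i$, which completes the induction.

Now let $k:=k_m-1$, so that $1\leq k\leq n$. The prefix $\pi(C_k)$ has at most $k$
elements by Proposition~\ref{prop:weights}, and thus value at most~$a_m$ by
Lemma~\ref{lem:count}. Therefore,
\[
\rho a_m\geq f^*(C_k)\geq k_m-1>(\varphi+1)a_m-1.
\]
Since $a_m\geq m$, we conclude that $\rho>\varphi+1-1/m$. The theorem follows
because $m$ was arbitrary.
\end{proof}

Corollary~\ref{cor:ub} and Theorems~\ref{thm:lbM} and~\ref{thm:lbphi} together
prove Theorem~\ref{thm:main}.

\section{Application to large values of $M$}\label{sec:large}

The term $2M$ in Theorem~\ref{thm:ub} can be avoided by changing phase~$1$ of the
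algorithm. Let $\rho\geq\max\{3,M\}$ and $\theta:=\rho v_0$. Among the sets of
value greater than~$\theta$, if there are any, we now choose $S_1$ to have
\emph{minimum weight}. Since $\theta\geq M$, this set contains two distinct
elements $z,z'$, and subadditivity gives
$f(S_1\setminus\{z\})+f(S_1\setminus\{z'\})>\theta$. We may thus assume that
$f(S_1\setminus\{z\})>\theta/2$, and we list $S_1$ in any order that ends
with~$z$. The rules for all other phases stay the same.

\begin{theorem}
For $\rho=\max\{M,1+\sqrt{1+3M}\}$, the modified algorithm returns a
$\rho$-competitive solution.
\end{theorem}

\begin{proof}
The choice of $\rho$ ensures that $\rho\geq3$ and
$3M\leq(\rho-2)\rho\leq(\rho-2)\theta$. We define $\alg$, $i$, and $P$ as in the
proof of Theorem~\ref{thm:ub}. The trivial cases are unchanged, so we may assume
that $f^*(C)>\rho v_{i-1}$.

\emph{Case 1: $i=1$.} As $f^*(C)>\theta$, we have
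$C\geq w(S_1)\geq w(e_0)+w(S_1\setminus\{z\})$, and thus $\alg>\theta/2$. We also
have $C<w(e_0)+w(S_1)$. Removing any element from an optimum solution therefore
leaves a set that is lighter than~$S_1$, and so has value at most~$\theta$. Hence
$f^*(C)\leq\theta+M\leq\rho\theta/2\leq\rho\,\alg$.

\emph{Case 2: $i\geq2$.} In the derivation of~\eqref{eq:key}, only the estimate
$d_iw(S_1)\leq v_1$ is affected. Let $Q$ be the shortest prefix of~$S_i$ of value
greater than~$\theta$. The choice of~$S_1$ and Lemma~\ref{lem:order} give
\[
d_iw(S_1)\leq d_iw(Q)\leq f(Q)\leq\theta+M\leq v_1+M.
\]
So \eqref{eq:key} holds with one more summand~$M$. With $3M\leq(\rho-2)v_1$
and~\eqref{eq:geometric}, we obtain
\[
f^*(C)\leq3M+\sum_{j=1}^{i-1}v_j+f(P)
\leq(\rho-3)v_1+2v_{i-1}+f(P)\leq\rho\,\alg.\qedhere
\]
\end{proof}

For $M\geq5$, we have $1+\sqrt{1+3M}\leq M$, so this guarantee matches
Theorem~\ref{thm:lbM}.

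\begin{corollary}
For all $M\geq5$, we have $\rho^*(M)=M$.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{BDGH}
Aaron Bernstein, Yann Disser, Martin Gro\ss, and Sandra Himburg.
\newblock General bounds for incremental maximization.
\newblock {\em Math. Program.}, 191:953--979, 2022.

\bibitem{BBB}
Marcin Bienkowski, Joakim Blikstad, Jaros{\l}aw Byrka, Mart\'in Costa, Yann
Disser, and Annette Lutz.
\newblock Incremental submodular maximization: Better than greedy.
\newblock arXiv:2606.28558, 2026.

\bibitem{DKLW}
Yann Disser, Max Klimm, Annette Lutz, and David Weckbecker.
\newblock Fractionally subadditive maximization under an incremental knapsack
constraint with applications to incremental flows.
\newblock {\em SIAM J. Discrete Math.}, 38(1):764--789, 2024.
\newblock arXiv:2106.14454.

\bibitem{DKSW}
Yann Disser, Max Klimm, Kevin Schewior, and David Weckbecker.
\newblock Incremental maximization via continuization.
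\newblock In {\em Proceedings of the 50th International Colloquium on Automata,
Languages, and Programming (ICALP)}, 2023.
\newblock arXiv:2305.01310.

\bibitem{DKW}
Yann Disser, Max Klimm, and David Weckbecker.
\newblock Fractionally subadditive maximization under an incremental knapsack
constraint.
\newblock In {\em Proceedings of the 19th Workshop on Approximation and Online
Algorithms (WAOA)}, 2021.

\bibitem{DW}
Yann Disser and David Weckbecker.
\newblock Incremental maximization for a broad class of objectives.
\newblock In {\em Proceedings of the 33rd Annual European Symposium on Algorithms
(ESA)}, LIPIcs 351, article 92, 2025.

\end{thebibliography}

\end{document}
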